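\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{On the gaps in the linear growth rates of the complexity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ and $\beta$ be the lower and upper limits of $c_n(x)/n$, where $c_n(x)$ is the word complexity of a sequence $x$. For $\alpha\ge 3/2$, we determine the possible pairs $(\alpha,\beta)$ up to a constant factor in $\beta-\alpha$. Every such pair satisfies $\beta-\alpha\ge c\|\alpha\|/(\alpha\log 2\alpha)$, where $\|\alpha\|$ is the distance to the nearest integer, and every pair with $\beta-\alpha\ge C\|\alpha\|/(\alpha\log 2\alpha)$ occurs. We also show that every pair with $\alpha\ge1$ and $\beta\ge\alpha+1/2$ occurs. For sequences which are not uniformly recurrent, this gives a description up to constants for all $\alpha\ge1$.
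\end{abstract}

\maketitle

\section{Introduction}

This paper asks which linear growth rates are possible for the \textbf{word complexity function} $c_n(x)$, the number of $n$-letter words in a bi-infinite sequence $x$ over a finite alphabet. The \textbf{slopes} of $x$ are
\[
\alpha=\liminf c_n(x)/n,\qquad \beta=\limsup c_n(x)/n,
\]
and we only consider $\beta<\infty$. The Morse--Hedlund theorem \cite{MH} gives a first gap: either $x$ is periodic or $\alpha\ge1$. Heinis found a second.

\begin{theorem}[Heinis \cite{heinis}]
If $1<\alpha<2$, then $\beta-\alpha\ge(2-\alpha)(\alpha-1)/\alpha$.
\end{theorem}

The set of all pairs $(\alpha,\beta)$ is known as the \textbf{Heinis spectrum}; see \cite{cas-talk} for a survey. Aberkane \cite{aberkane} constructed points close to $(1,1)$, and Turki \cite{turki} showed that $(3/2,5/3)$ is an isolated point. Recently Erazo and Moreira \cite{EM} proved that the spectrum has nonempty interior. Ormes and Pavlov found a further gap which depends on recurrence.

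\begin{theorem}[Ormes--Pavlov \cite{OP}]\label{OP}
If $x$ is neither uniformly recurrent nor eventually periodic in both directions, then $\limsup(c_n(x)-1.5n)=\infty$. In particular $\beta\ge3/2$.
\end{theorem}

The gaps above all lie below slope $2$. One would like to know where all of the gaps are, and how wide they are. We answer this up to a constant factor. Write $\|\alpha\|$ for the distance from $\alpha$ to $\Z$, and put
\[
\Gamma(\alpha)=\frac{\|\alpha\|}{\alpha\log 2\alpha}.
\]
First, there is a gap between any two consecutive integers.

\begin{theorem}\label{gap}
There is an absolute constant $c>0$ such that the slopes of every non-periodic sequence satisfy $\beta-\alpha\ge c\,\Gamma(\alpha)$.
\end{theorem}

In particular, a finite limit of $c_n(x)/n$ must be an integer. Our main result is that Theorem~\ref{gap} is sharp at every $\alpha\ge3/2$, and that nothing else is forbidden.

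\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that, whenever $\alpha\ge3/2$ and $\beta-\alpha\ge C\,\Gamma(\alpha)$, some recurrent binary sequence which is not uniformly recurrent has slopes $(\alpha,\beta)$.
\end{theorem}

So the part of $\{k\le\alpha\le k+1,\ \beta\ge\alpha\}$ missed by the spectrum has height of exact order $1/(k\log k)$ for $k\ge2$. Farther from the diagonal, the examples of \cite{OP} are flexible enough to give explicit constants.

\begin{theorem}\label{ray}
Suppose that $\alpha\ge1$ and $\beta-\alpha\ge1/2$, or that $\alpha\ge3/2$ and $\beta-\alpha\ge3\|\alpha\|$. Then some recurrent binary sequence which is not uniformly recurrent has slopes $(\alpha,\beta)$.
\end{theorem}

By Theorem~\ref{OP}, the constant $1/2$ cannot be lowered. Together, these results describe the slopes of the sequences studied in \cite{OP} for all $\alpha\ge1$.

\begin{corollary}\label{cor}
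Let $\Gamma'(\alpha)=1$ for $1\le\alpha<3/2$ and $\Gamma'(\alpha)=\Gamma(\alpha)$ for $\alpha\ge3/2$. There are absolute constants $c',C'>0$ with the following property. For $(\alpha,\beta)$ to be the slopes of a sequence which is neither uniformly recurrent nor eventually periodic in both directions, it is necessary that $\beta-\alpha\ge c'\Gamma'(\alpha)$ and sufficient that $\beta-\alpha\ge C'\Gamma'(\alpha)$.
\end{corollary}

All three theorems hold for one-sided sequences too. Our examples have the same subwords as their right halves. For Theorem~\ref{gap}, prefixing an infinite run of a new letter to a one-sided sequence adds $1$ to both slopes. Two questions are left open. We do not determine the shape of the full spectrum near $(1,1)$, and we do not know whether Theorem~\ref{sharp} holds for uniformly recurrent sequences.

Informally, if $\alpha$ is not an integer, then the integer $c_{n+1}(x)-c_n(x)$ must keep switching from one side of $\alpha$ to the other. To keep $\beta-\alpha$ small it must switch often. There can be only $O(\alpha\log\alpha)$ switches between $n$ and $2n$. Our proof of this adapts the charging argument of Kempa and Kociumaka \cite{KK} for runs in the Burrows--Wheeler transform, and they also showed that the logarithm is necessary in their setting. For Theorem~\ref{sharp}, having many switches is not enough. They must be evenly spaced, with a prescribed proportion of time spent on each side, and all other changes of slope must cancel. Arranging this is the main work of the paper. We count words by Cassaigne's method of bispecial factors \cite{cas}, and, as in \cite{EM,OP}, we use long runs of $0$s as adjustable parameters.

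\section{Definitions}

A \textbf{sequence} is an element $x$ of $A^{\Z}$, where $A$ is a finite alphabet. We write $W_n(x)$ for its set of $n$-letter subwords, so that $c_n(x)=|W_n(x)|$. We write $t_+=\max(t,0)$, and $|I|$ for the length of an interval $I$.

\begin{definition}
A sequence is \textbf{recurrent} if each of its subwords occurs infinitely often, and \textbf{uniformly recurrent} if each occurs with bounded gaps.
\end{definition}

\begin{definition}
A subword $v$ of a binary sequence is \textbf{right-special} if $v0$ and $v1$ are both subwords. It is \textbf{weak} if the set of $(a,b)$ for which $avb$ is a subword is $\{(0,0),(1,1)\}$ or $\{(0,1),(1,0)\}$.
\end{definition}

For binary $x$, the difference $c_{n+1}(x)-c_n(x)$ is the number of right-special words in $W_n(x)$.

\begin{definition}
A \textbf{complete run} in a word is a block of $0$s with a nonzero letter immediately on each side of it.
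\end{definition}

The size of the alphabet will not matter. Given $x\in\{1,\dots,d\}^{\Z}$, replace each letter $i$ by $110^{i+1}10^{d-i+1}$, a word of length $\ell=d+5$, and call the result $x'$. The word $11$ occurs only at the starts of these blocks, so for large $n$
\[
\ell\, c_{\lfloor n/\ell\rfloor-1}(x)\le c_n(x')\le \ell\, c_{\lfloor n/\ell\rfloor+2}(x).
\]
Hence $x'$ has the same slopes as $x$. It also has the same recurrence properties. We may therefore prove Theorem~\ref{gap} for binary sequences, and use any finite alphabet in our constructions.

\section{Proofs}

\subsection{Proof of Theorem~\ref{gap}}

Let $x$ be binary and not periodic. Let $\omega_n$ be the number of weak words $u$ with $n\le|u|<2n$.

\begin{lemma}\label{weak}
If $T=2c_{3n}(x)/n$, then $\omega_n\le T(1+\log_2T)$.
\end{lemma}

\begin{proof}
For $|v|\le n$, let the \emph{size} of $v$ be the number of $z\in W_{3n}(x)$ whose first $n$ letters end with $v$. For $|v|<n$, the sizes of $0v$ and $1v$ add up to the size of $v$. The words of size greater than $T$ form a tree under the suffix order. Its leaves count disjoint subsets of $W_{3n}(x)$, so there are fewer than $n/2$ of them. Thus there are fewer than $n/2$ words $v$ for which both $0v$ and $1v$ have size greater than $T$.

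Let $u$ be weak with $n\le|u|<2n$. For at least $n/2$ values of $k\in[0,n)$, the prefix $v$ of $u$ of length $k$ is not one of these words. For each such $k$, choose $a$ so that $av$ has the smaller size. That size is at most $T$, and at most half the size of $v$. Let $aub$ be a subword of $x$. Extend an occurrence of it to a word $z\in W_{3n}(x)$ in which $v$ ends at position $n$; there is room because $|u|<2n$.

The pair $(z,k)$ determines $u$. Otherwise we would have weak words $u,u'$ with $ub$ a prefix of $u'$. Since $0u'$ and $1u'$ both occur, so would $0ub$ and $1ub$, and $u$ would not be weak.

Finally, fix $z$ and consider the sizes of the suffixes of its first $n$ letters, in order of length. They are nonincreasing positive integers. At each $k$ paired with $z$, the next size is at most $T$ and at most half the current one. So at most $1+\log_2T$ values of $k$ are paired with $z$, and $\omega_n\cdot n/2\le c_{3n}(x)(1+\log_2T)$.
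\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
We may assume that $\beta-\alpha<\|\alpha\|/2$. Put $k=\lfloor\alpha\rfloor$, $d=\|\alpha\|/4$, $r_m=c_m(x)/m$ and $s_m=c_{m+1}(x)-c_m(x)$. For large $m$ we have $k+d\le r_m\le k+1-d$. Also
\[
r_{m+1}-r_m=\frac{s_m-r_m}{m+1}.
\]
So for large $n$ and $m\in[n,2n)$, the ratio $r_m$ rises by at least $d/(2n)$ if $s_m\ge k+1$, and falls by at least $d/(2n)$ if $s_m\le k$.

If $s_{m+1}<s_m$, there is a right-special word $u$ of length $m$ such that neither $0u$ nor $1u$ is right-special, and such a word is weak. Hence $[n,2n)$ splits into at most $2\omega_n+2$ intervals, on each of which $r_m$ only rises or only falls. Across the longest of them, $r_m$ changes by at least $d/(4\omega_n+4)$. By Lemma~\ref{weak}, $\omega_n=O(\alpha\log2\alpha)$ for large $n$. Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

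We first give a construction whose complexity is a sum of explicit functions. We then choose its ingredients so that this sum is nearly a prescribed constant, and finally adjust the two slopes exactly.

\subsubsection{Profiles}

For $\tau,t>0$, define
\[
f_\tau(t)=\frac1t\sum_{j\in\Z}\bigl((t-2^j\tau)_+-(t-2^j)_+\bigr).
\]
This is the contribution to $c_n/n$ of a unit increase of slope at each length $2^j\tau$, measured against the case $\tau=1$. It is continuous, and $f_\tau(2t)=f_\tau(t)$. For $\tau<\tau'$ we have $f_\tau(t)-f_{\tau'}(t)=t^{-1}\sum_j|[2^j\tau,2^j\tau']\cap[0,t]|$. Therefore
\begin{equation}\label{f}
f_1=0,\qquad f_{2\tau}=f_\tau-1,\qquad |f_\tau-f_{\tau'}|\le\frac{2|\tau-\tau'|}{\min(\tau,\tau')}.
\end{equation}
In particular $|f_\tau|=O(1+|\log\tau|)$. We write $F\equiv G$ if $F-G$ is an integer constant.

Give each letter $c$ of an alphabet a real \textbf{weight} $w(c)>0$, with $w(0)=1$, and extend $w$ additively to words. Let $\U$ be a finite set of nonempty words which contain no $0$ and no two equal adjacent letters. Let $L$ be the set of subwords of the words $0U0$ with $U\in\U$, and let $E$ be the number of two-letter words in $L$. The \textbf{profile} of $\U$ is
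\begin{equation}\label{Phi}
\Phi(\U)=E+\sum_{cvd\in L}\bigl(f_{w(v)}-f_{w(cv)}-f_{w(vd)}+f_{w(cvd)}\bigr)-\sum_{U\in\U}f_{w(0U0)},
\end{equation}
where $c,d$ are letters and $v$ is nonempty. It is additive over sets of words with no letter in common.

Collect the terms of the first sum according to the word inside $w(\cdot)$. A word $v\in L$ with $|v|\ge3$ then has coefficient
\begin{equation}\label{mu}
\mu(v)=\#\{(c,d):cvd\in L\}-\#\{c:cv\in L\}-\#\{d:vd\in L\}+1.
\end{equation}
For $|v|=2$ the final $1$ is omitted, and for $|v|=1$ only the first term remains. We have $\mu(0U0)=1$, and this is cancelled by the last sum in \eqref{Phi}. In particular, if $U=c_1\dots c_p$ has distinct letters and $c_0=c_{p+1}=0$, then
\begin{equation}\label{single}
\Phi(\{U\})=p+1+\sum_{i=1}^pf_{w(c_i)}-\sum_{i=0}^pf_{w(c_ic_{i+1})}.
\end{equation}

A \textbf{link} is a symbol $[U]$ or $[U,g]$, where $U\in\U$ and $0<g\le1$. The profile of $[U]$ is $-f_{2+w(U)}$, and the profile of $[U,g]$ is $f_g-2f_{1+g+w(U)}$. For $|a|\le1/16$, put
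\[
D_a(t)=\frac1t\Bigl((t-\tfrac18-a)_+-(t-\tfrac18)_+-2(t-\tfrac{25}8-a)_++2(t-\tfrac{25}8)_+\Bigr).
\]

\begin{proposition}\label{count}
Suppose that $\U$ contains words $U_*$ and $U_0$ of weights $5/2$ and $2$. Fix a finite list of links which includes $[U_0,1/8]$, with repetitions allowed. Let $F$ be the sum of $6$, $\Phi(\U)$ and the profiles of these links. Then for any numbers $a_j\in[-1/16,1/16]$, there is a recurrent sequence $x$, not uniformly recurrent, with
\[
\frac{c_n(x)}n=F(n)+\sum_{j\ge0}D_{a_j}(2^{-j}n)+o(1).
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\U$ and on the list. Append $[U]$ to the list for every $U\in\U$; the profiles of these extra links make up the last sum in \eqref{Phi}.

Let $U^{(j)}$ be obtained from $U$ by replacing each letter $c$ with $c^{\lfloor2^jw(c)\rfloor}$. Let $\#$ be a new letter. Define $G_j$ as the concatenation of the following words:
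\begin{itemize}
\item $U_*^{(j)}0^{2^j}$;
\item $U^{(j)}0^{2^j}$ for each link $[U]$, and $U^{(j)}0^{2^jg}U^{(j)}0^{2^j}$ for each link $[U,g]$, with $1/8+a_j$ used in place of $1/8$ in one copy of $[U_0,1/8]$;
\item $\#0^{2^j}$;
\item $P_i0^{2^j}$, if $j=i^2$ for some $i>i_0$.
\end{itemize}
Here $i_0$ is a large integer, $j_0=i_0^2-1$,
\[
x=0^\infty.\,\#0^{2^{j_0}}G_{j_0}G_{j_0+1}\dots,
\]
and $P_i$ is the part of $x$ from the origin through the displayed $\#$ of $G_{(i-1)^2-1}$.

Call the displayed finite runs of $0$s \emph{original}, as opposed to their copies inside the words $P_i$. Boundedly many of their prescribed lengths lie in any interval $[t,2t]$. We may therefore move each length by $O(1)$ so that they become pairwise distinct integers, and we do so. Put $\gamma_i=2^{i^2}$, so that $|P_i|=O(\gamma_{i-1})$. The insertions of the $P_i$ make $x$ recurrent, and it is clearly not uniformly recurrent. We count $W_n(x)$ in three parts.

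\emph{Words with no complete run.} There are $O(1)$ constant words and $n$ words $0^a\#0^b$. The others are subwords of words $0^aU^{(j)}0^b$. Exactly $E(n-1)$ of them consist of two constant blocks. If there are at least three blocks, their letters spell some $cvd\in L$, and the length of an inner block determines $j$, because $i_0$ is large. The first and last blocks independently take all lengths up to $2^jw(c)+O(1)$ and $2^jw(d)+O(1)$. For $0$s this holds because of the links $[U]$. So $cvd$ and $j$ contribute
\[
(n-2^jw(v))_+-(n-2^jw(cv))_+-(n-2^jw(vd))_++(n-2^jw(cvd))_++O(1).
\]
Only $O(\log n)$ values of $j$ contribute. Summing, we obtain $n$ times the first two terms of \eqref{Phi}, plus $n+O(\log n)$.

\emph{Windows containing a complete original run.} The runs on either side of $P_i$ are longer than all runs inside it. So the longest complete run in such a window is original, and the window is the leftmost occurrence of its word. Consider an original run of length $g$. Suppose it is preceded by a word of length $u$, and before that by an original run of length $g'$. It is the first complete original run in
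\[
(n-g)_+-(n-g-u-g')_++O(1)
\]
windows. Sum this over all original runs. The links give $n$ times their profiles, together with $n\sum_jD_{a_j}(2^{-j}n)$. The very first run gives $n$. The runs following $U_*$ give $n(f_1-f_4)=2n$, and those following $\#$ give $n(f_1-f_2)=n$. The total error so far is $O(\log n)$. The run following $P_i$ gives
\begin{equation}\label{tooth}
(n-\gamma_i)_+-(n-2\gamma_i)_+,
\end{equation}
with an error $O(\gamma_{i-1})$ which vanishes for $n<\gamma_i/2$.

\emph{Other windows containing a complete run.} Such a window lies in $0^gP_i0^{g'}$ for some $i$, where $g,g'=\gamma_i+O(1)$. Let $h$ and $h'$ be the lengths of the runs before and after the last $\#$ of $P_i$ in its original position. Both are $\gamma_{i-1}/2+O(1)$.

If the window extends at most $h'$ letters past $P_i$, its word already occurs in $0^\infty P_i0^{h'}$, farther left. Otherwise it contains the complete run of length $h$, followed by $\#0^{h'+1}$. It is then a leftmost occurrence. These windows consist of a suffix of $0^gP_i$ of length at least $h+2$, followed by $0^b$ with $h'<b\le g'$. Their number is
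\[
(n-\gamma_{i-1})_+-2(n-\gamma_i)_++(n-2\gamma_i)_+,
\]
with an error which is $0$ for $n<\gamma_{i-1}/2$, is $O(1)$ for $n<\gamma_i/2$, and is $O(\gamma_{i-1})$ always. Adding \eqref{tooth} gives $(n-\gamma_{i-1})_+-(n-\gamma_i)_+$. The sum over $i$ telescopes to $n+o(n)$.

The three parts add up to the stated formula.
\end{proof}

\subsubsection{Evenly spaced switches}

Fix $\varphi\in[-1/2,1/2]$ and a large power of two $Q$. Until the end of Section~\ref{cancel}, all implied constants are absolute, and estimates on profiles are uniform in $t$. Let $m$ be the power of two with $\frac12\log_2Q<m\le\log_2Q$. Put
\[
K=Q^2,\qquad q=2^m\le Q,\qquad N=K/q.
\]
Define $\eta$, $\theta$ and $r$ by
\[
\eta\bigl(mq/2-\varphi(q-1)\bigr)=1/N,\qquad\theta=\varphi\eta,\qquad r=\min(Q^4|\theta|,Q^{-1}).
\]
The number $\eta_0=2/(mK)$ lies in $Q^{-3}\Z$, and $|\eta-\eta_0|\le2|\theta|/m$. So $\eta$ has order $1/(K\log K)$.

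Let $S(\delta,\rho)$ be the set of $\tau>0$ such that $|2^k\tau-s|\le\rho$ for some $k\in\Z$ and some $s\in\delta\Z\cap[1/4,1/2]$.

\begin{lemma}\label{trees}
There is a set $\U_0$ with $\Phi(\U_0)=O(K)$ and
\[
\Phi(\U_0)\equiv\varphi+\sum\pm f_\tau+O(|\theta|),
\]
where the sum has $O(K)$ terms and each $\tau$ lies in $S(Q^{-4},r/16)$.
\end{lemma}

\begin{proof}
We assign two depths, $X(\sigma)$ and $Y(\sigma)$, to each binary word $\sigma$ of length at most $m$.

List the words of length less than $m$ in order of length, and lexicographically within each length. Give $\sigma$ an interval of length
\[
\ell_\sigma=2^{m-1-|\sigma|}\eta-\theta\ge\eta/2.
\]
By the definition of $\eta$, these lengths add up to $1/N$. Lay the intervals in order along $[0,1/N)$, and let $X(\sigma)$ be the left endpoint of the interval of $\sigma$. For $|\sigma|=m$, put $X(\sigma)=1/N$. Let $Y(\sigma)=h\eta$, where $h$ is the integer with binary expansion $1\sigma$.

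For nonempty $\sigma$, let $\sigma^-$ be $\sigma$ without its last letter. Introduce letters $L_\sigma$ and $R_\sigma$ with weights $X(\sigma)-X(\sigma^-)$ and $Y(\sigma)-Y(\sigma^-)$. These weights are at least $\eta/2$. Introduce also letters $p$, $p'$ and $o_i$ for $0\le i<N$, with weights $1/4$, $1/4+\eta$ and $1/2+i/N$. Let $\U_0$ consist of the $K$ words
\[
L_{\epsilon_1\dots\epsilon_m}\cdots L_{\epsilon_1\epsilon_2}L_{\epsilon_1}\;p\,o_i\,p'\;R_{\epsilon_m}R_{\epsilon_m\epsilon_{m-1}}\cdots R_{\epsilon_m\dots\epsilon_1},
\]
for $\epsilon\in\{0,1\}^m$ and $0\le i<N$. Then $E=O(K)$. Call a word in $L$ \emph{central} if it contains some $po_ip'$.

\emph{Noncentral words.} These enter the first sum of \eqref{Phi} only through words $cvd$ with $v$ noncentral. Such a word $cvd$ has no letter to the left of $p$, or none to the right of $p'$. There are $O(Nq)=O(K)$ of them containing some $o_i$, and for these $w(v)\ge1/4$. There are $O(qm^2)$ others, and for these $w(v)\ge\eta/2$. So noncentral words contribute $O(K)$ terms $\pm f_\tau$, whose sum is $O(K+qm^3)=O(K)$.

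\emph{Central words.} If a central word contains $0$, it determines $\epsilon$ and $i$. Then $\mu=0$ unless the word is $0U0$, and those terms cancel.

Otherwise, suppose the word has $k$ letters to the left of $p$ and $l$ to the right of $p'$. It specifies $\sigma=\epsilon_1\dots\epsilon_k$ and $\sigma'=\epsilon_m\dots\epsilon_{m-l+1}$, and its weight is $1+i/N+X(\sigma)+Y(\sigma')$. If $k+l\le m-2$, its left and right extensions are given by two different free bits, so $\mu=1$. If $k+l=m-1$, they are given by the same free bit, so $\mu=-1$. If $k+l\ge m$, they are determined, so $\mu=0$.

For $|\sigma|<m$, call $[z,z+\ell_\sigma)$ with $z=1+i/N+X(\sigma)$ a \emph{cell} of \emph{order} $l=m-1-|\sigma|$. The cells partition $[1,2)$. The contribution of the central words is
\begin{equation}\label{central}
\sum_{\text{cells}}\Bigl(\sum_{1\le h<2^l}f_{z+h\eta}-\sum_{0\le h<2^l}f_{z+(2^l+h)\eta}\Bigr).
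\end{equation}
We compare this with
\[
\Psi=\sum_{\text{cells}}\Bigl(f_z-f_{z+(1-\varphi)\theta}+\sum_{1\le h<2^l}(f_{z+h\eta}-f_{z+h\eta+\theta})\Bigr).
\]
The key identity is $z+(2^l+h)\eta=(z+\ell_\sigma)+h\eta+\theta$. It says that the negative terms of \eqref{central} with $h\ge1$ from one cell are the negative terms of $\Psi$ from the next cell, when the two cells have the same order. For fixed $i$ and $k=|\sigma|$, there are $2^k$ consecutive cells of order $l$, so only $O(2^k+2^l)$ terms are unmatched. Hence \eqref{central} differs from $\Psi$ by $O(Nq)=O(K)$ terms $\pm f_\tau$, all with $\tau\ge1/2$.

\emph{The value of $\Psi$.} For a cell $I$, let $H_I(t)$ be its summand in $\Psi$ with each $f_\tau$ replaced by $(t-\tau)_+$. Then $\Psi(t)=t^{-1}\sum_j\sum_I2^jH_I(2^{-j}t)$.

The function $H_I$ is a sum of ramps, one within distance $\eta$ of each point $z+h\eta$ with $0\le h<2^l$. The first has height $(1-\varphi)\theta$, and the others have height $\theta=\varphi\eta$. Their total height is $(2^l-\varphi)\theta=\varphi|I|$. So $H_I(t)-\varphi|I\cap[0,t]|$ is $O(|\theta|)$, and it vanishes when $t$ is more than $\eta$ from $I$. Cells have length at least $\eta/2$. Therefore $\sum_IH_I(t)-\varphi|[1,2]\cap[0,t]|$ is $O(|\theta|)$ and vanishes outside $[1/2,3]$. Summing over $j$ gives $\Psi=\varphi+O(|\theta|)$.

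\emph{The remaining arguments $\tau$.} Each lies in $[\eta/2,5]$. Each is a sum of an element of $Q^{-3}\Z$, a term $O(|\theta|)$, and $O(1)$ terms of the form $\pm X(\sigma)$ or $h\eta$ with $|h|\le2q$. Now $X(\sigma)=n_1\eta-n_2\theta$ with integers $0\le n_1\le mq/2$ and $0\le n_2\le q$. Replacing $\eta$ by $\eta_0$ and $\theta$ by $0$, we see that $\tau$ is within $O(q|\theta|)$ of $Q^{-3}\Z$.

Choose $k$ with $2^k\tau\in[1/4,1/2]$, so that $1/16\le2^k\le1/\eta$. The distance from $2^k\tau$ to $Q^{-4}\Z$ is then $O(q|\theta|/\eta)$, which is at most $Q^4|\theta|/16$ for large $Q$. It is also trivially at most $Q^{-4}$. Thus $\tau\in S(Q^{-4},r/16)$.
\end{proof}

\subsubsection{Cancelling the remaining terms}\label{cancel}

We now cancel each term $\pm f_\tau$ using a bounded number of links. Put
\[
\delta_d=Q^{-d}/16,\qquad\rho_d=rQ^{-d}/16.
\]
The \textbf{menu} consists of the $O(Q)$ numbers
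\[
u=u_0+i\xi,\qquad u_0\in\tfrac1{16}\Z\cap[2,7],\quad|i|\le16Q,\quad\xi\in\{\delta_1,\dots,\delta_8,\rho_1,\dots,\rho_6\}.
\]
Each menu number will be the weight of a \textbf{menu word}, specified below. We write $[u,g]$ for the corresponding link.

Call a function $G$ \textbf{cheap} if there are $O(1)$ links $[u,g]$, with $u$ in the menu and $g\in[1/8,1]$, whose profiles have sum $\equiv G+O(rQ^{-6})$. Each such link has profile $O(1)$. Call $\tau$ \textbf{good} if both $f_\tau$ and $-f_\tau$ are cheap. By \eqref{f}, powers of two are good, and goodness is unchanged by doubling.

\begin{lemma}\label{good}
Every element of $S(\delta_8,0)$ or $S(\delta_7,r/16)$ is good. Moreover, $f_\tau$ is cheap for every $\tau\in S(Q^{-7},r/2)$.
\end{lemma}

\begin{proof}
We use the following step. Let $t\in[1/8,1]$, and let $u,u'$ be in the menu. Suppose that $1+t+u$ is good, and that $g=16t-1-u'$ is good and lies in $[1/8,1]$. Then $t$ is good. Indeed, $[u,t]$ has profile $f_t-2f_{1+t+u}$, so $f_t$ is cheap. Next, $[u',g]$ has profile $\equiv f_g-2f_t$, and adding $-f_g$ and $f_t$ shows that $-f_t$ is cheap. The inductions below have $15$ levels in all, so the implied constants remain absolute.

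First we show that $S(\delta_d,0)$ is good for $d=0,\dots,8$. Let $t\in\delta_d\Z\cap[1/4,1/2]$. For $d=0$, take $u=3-t$ and $u'=16t-5/4$, so that $1+t+u=4$ and $g=1/4$.

For $d\ge1$, take $u=2+i\delta_d$ with $0\le i<8Q$ and $1+t+u\in8\delta_{d-1}\Z$. Then $(1+t+u)/8\in\delta_{d-1}\Z\cap[1/4,1/2]$. Take $u'=u_0+i'\delta_d$, where $i'\delta_d$ is the remainder of $16t$ modulo $\delta_{d-1}$ and $u_0$ is chosen so that $g\in[1/4,1/2]$. Then $g\in\delta_{d-1}\Z$, and the step applies.

Next put $\kappa_d=8^{6-d}\delta_8$. We show that $S(\kappa_d,\rho_d)$ is good for $d=6,5,\dots,0$. Let $t=s+y$, with $s\in\kappa_d\Z\cap[1/4,1/2]$ and $|y|\le\rho_d$. For $d=6$, the number $s$ is good and $f_t=f_s+O(rQ^{-6})$.

For $d<6$, take $u=2+i\rho_{d+1}$ with $|i|\le Q$ and $|y+i\rho_{d+1}|\le\rho_{d+1}$. Then $(1+t+u)/8$ is within $\rho_{d+1}$ of $(3+s)/8\in\kappa_{d+1}\Z\cap[1/4,1/2]$. Take $u'=u_0+i'\rho_{d+1}$, with $|i'|\le16Q$, such that $16s-1-u_0\in[1/4,1/2]$ and $|16y-i'\rho_{d+1}|\le\rho_{d+1}$. Then $g\in S(\kappa_{d+1},\rho_{d+1})$, and the step applies again. For large $Q$ we have $\delta_7\in\kappa_0\Z$, which proves the first claim.

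Finally, let $t=s+y$ with $s\in Q^{-7}\Z\cap[1/4,1/2]$ and $|y|\le r/2$. Then $(4+t)/16\in S(\delta_7,r/16)$. Since $[3,t]$ has profile $f_t-2f_{4+t}$, the function $f_t$ is cheap.
\end{proof}

The menu words have profiles of their own, and these must be cancelled too. We choose the words so that their positive terms are especially simple.

If $\xi=\delta_d$, write $u$ as a sum of $O(\log Q)$ powers of two in $\delta_8\Z$, each at most $1/4$. If $\xi=\rho_d$, then
\[
u=(u_0-B)+(1\pm r)B,\qquad B=|i|Q^{-d}/16\in[0,1]\cap Q^{-7}\Z.
\]
In this case write each of $u_0-B$ and $B$ as a sum of $O(\log Q)$ powers of two in $Q^{-7}\Z$, each at most $1/4$, and multiply the summands of $B$ by $1\pm r$. In both cases we can arrange that the first and last summands are $1/4$. The menu word has one new letter for each summand, with that summand as its weight.

We need two more words, $V_+$ and $V_-$, again on new letters. The letters of $V_\pm$ have weights $(1\pm r)2^i$ for $i=1,\dots,k-1$, in this order, where $2^k=Q^6$. Since $2+w(V_\pm)=(1\pm r)2^k\mp2r$, the link $[V_\pm]$ has profile
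\begin{equation}\label{V}
\equiv-f_{1\pm r}+O(rQ^{-6}).
\end{equation}
This profile is $O(\log Q)$.

\begin{proposition}\label{flat}
There is an absolute constant $C_1$ such that, for every sufficiently large real $\zeta$, the set $\U$ and the links in Proposition~\ref{count} can be chosen with $|F-\zeta|\le C_1\Gamma(\zeta)$.
\end{proposition}

\begin{proof}
Write $\zeta=n_1+\varphi$ with $n_1\in\Z$ and $|\varphi|=\|\zeta\|$. We choose $Q$ below. Let $\U$ consist of $\U_0$, the menu words and $V_\pm$. The words $U_*$ and $U_0$ are menu words. Start the list with $[U_0,1/8]$. Its profile is $f_{1/8}-2f_{25/8}$, and both arguments are good.

By \eqref{single}, the menu words and $V_\pm$ contribute an integer and $O(Q\log Q)$ terms $\pm f_\tau$, with total $O(Q\log^2Q)$. Each positive term is $\equiv0$ or $\equiv f_{1\pm r}$. We cancel the latter using \eqref{V}. Each negative term has as its argument the sum of two adjacent weights, one of which may be $w(0)=1$. By our choice of letters, this argument lies in $S(\delta_8,0)$ or in $S(Q^{-7},r/2)$. We cancel these terms using Lemma~\ref{good}. The same lemma cancels the terms from $[U_0,1/8]$ and the $O(K)$ terms in Lemma~\ref{trees}.

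All the links added have total profile $O(K)$. The total error is $O(KrQ^{-6})$, which is $O(|\theta|)$ since $r\le Q^4|\theta|$. So at this point
\[
F=n_0+\varphi+O(|\theta|),\qquad n_0\in\Z,\quad|n_0|\le C_0K,
\]
for an absolute constant $C_0$. Let $Q$ be the largest power of two with $C_0Q^2+3\le\zeta$. Then $n_1-n_0\ge2$. For the menu words $U$ of weights $2$ and $6$, the links $[U]$ have constant profiles $2$ and $3$. Adding copies of them, we reach $F=\zeta+O(|\theta|)$. Finally, $K$ has order $\zeta$, so $|\theta|=\|\zeta\|\eta=O(\Gamma(\zeta))$.
\end{proof}

\subsubsection{Choice of the two slopes}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\gamma=\beta-\alpha$ and $\zeta=\alpha+\gamma/2$. Theorem~\ref{ray} is proved independently in the next subsection, so we may assume that $\gamma<1/2$ and $\gamma<3\|\alpha\|$. Since $\gamma\ge C\Gamma(\alpha)$, it follows that $\gamma>0$ and $\alpha\log2\alpha>C/3$. Also $\Gamma(\zeta)\le3\Gamma(\alpha)$. So if $C$ is large enough, Proposition~\ref{flat} gives a profile with $|F-\zeta|\le\gamma/8$.

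The definition of $D_a$ shows that $D_a(t)=0$ for $t\le1/16$, that $|D_a(t)|\le|a|/t$, and that $D_a(3/16)=-16a/3$. It also shows that $D_a\le a/3$ when $a\ge0$, and $D_a\ge a/3$ when $a\le0$.

The quantity $\inf_t(F+D_a)$ is continuous in $a$. It exceeds $\alpha$ at $a=0$. At $a=\gamma/8\le1/16$ it is at most $\zeta+\gamma/8-2\gamma/3<\alpha$. So for some $a^+\in(0,\gamma/8)$,
\[
\inf(F+D_{a^+})=\alpha,\qquad\sup(F+D_{a^+})\le\zeta+\gamma/8+\gamma/24<\beta.
\]
In the same way, there is $a^-\in(-\gamma/8,0)$ with $\sup(F+D_{a^-})=\beta$ and $\inf(F+D_{a^-})>\alpha$.

Apply Proposition~\ref{count} with $a_{k^2}=a^+$ for even $k$, $a_{k^2}=a^-$ for odd $k$, and $a_j=0$ for all other $j$. Recall that $F(2t)=F(t)$. For $2^{k^2-4}\le n<2^{(k+1)^2-4}$, we get
\[
c_n(x)/n=(F+D_{a_{k^2}})(2^{-k^2}n)+o(1).
\]
As $k\to\infty$, the points $2^{-k^2}n$ become dense in $[1/16,\infty)$. Hence $x$ has slopes exactly $(\alpha,\beta)$.
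\end{proof}

\subsection{Proofs of Theorem~\ref{ray} and Corollary~\ref{cor}}

We use the sequences of \cite[Section 3.2]{OP}, but allow their parameters to grow slowly. Given positive integers $n_0<n_1<\cdots$, put $B_0=1$ and $B_{k+1}=B_k0^{n_k}B_k$. Let $x=0^\infty.\lim B_k$. This sequence is recurrent and not uniformly recurrent.

For each $k$, it consists of copies of $B_k$ separated by runs of $0$s, which are alternately of length $n_k$ and longer. So $0^{n_k}B_k0^{n_k}$ is right-special, and neither of its left extensions is. A right-special word other than $0^n$ ends with $10^{n_k}$ for some $k$. It is therefore a suffix of $0^{n_k}B_k0^{n_k}$. As in \cite{OP}, this gives
\begin{equation}\label{OPcount}
c_{n+1}(x)-c_n(x)=1+\#\{k:n_k<n\le2n_k+|B_k|\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ray}]
If $n_k\sim\lambda^k$ with $\lambda>2$, then $|B_k|\sim n_k/(\lambda-2)$. This leads us to put $R=2+1/(\lambda-2)$ and
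\[
G_\lambda(t)=1+\frac1t\sum_{k\in\Z}\bigl|[\lambda^k,R\lambda^k]\cap[0,t]\bigr|.
\]
Let $a(\lambda)$ and $b(\lambda)$ be the minimum and maximum of $G_\lambda$. They are continuous, and tend to $\infty$ as $\lambda\to2$.

Write $1+\log_\lambda R=m+\vartheta$ with $m\in\Z$ and $0\le\vartheta<1$. The derivative of $tG_\lambda(t)$ is $m+1$ on the intervals $(\lambda^k,\lambda^{k+\vartheta})$, and $m$ between them. So $a=G_\lambda(1)$ and $b=G_\lambda(\lambda^\vartheta)$. With $y=(\lambda^\vartheta-1)/(\lambda-1)\in[0,1)$, this gives
\[
a=m+y,\qquad b-a=\frac{(\lambda-1)\,y(1-y)}{1+(\lambda-1)y}.
\]
For $\lambda\le3$ we get $b-a\le2y(1-y)\le1/2$. For $\lambda>3$ we have $m=1$, $y=1/(\lambda-2)$, and $b-a=(1-y^2)/(2+y)\le1/2$. Thus $a$ and $b$ extend continuously to $\lambda=\infty$, with values $1$ and $3/2$. If $a\ge3/2$, then $\lambda\le4$, and so $b-a\le3y(1-y)\le3\|a\|$.

Let $\lambda_1\in(2,\infty]$ be least with $a(\lambda_1)=\alpha$. Either hypothesis gives $b(\lambda_1)\le\beta$. Let $\lambda_2\le\lambda_1$ be greatest with $b(\lambda_2)=\beta$. Then $a\ge\alpha$ and $b\le\beta$ on $[\lambda_2,\lambda_1]$.

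Choose real numbers $\mu_k\ge\min(\lambda_2,3)$ with $1/\mu_{k+1}-1/\mu_k\to0$, whose set of limit points is $[\lambda_2,\lambda_1]$. Put $n_0=1$ and $n_{k+1}=\lceil\mu_kn_k\rceil$. Consider a subsequence along which $\mu_k\to\lambda$.

If $\lambda<\infty$, then $n_{k+l}/n_k\to\lambda^l$ for each fixed $l$. We have $|B_k|=2^k+\sum_{l<k}2^{k-1-l}n_l$, and the $\mu_k$ are bounded away from $2$, so $|B_k|/n_k\to1/(\lambda-2)$ by dominated convergence. Summing \eqref{OPcount} in the same way gives $c_n(x)/n=G_\lambda(n/n_k)+o(1)$, uniformly for $n_k\le n\le n_{k+1}$. If $\lambda=\infty$, we get instead $c_n(x)=n+\min(n-n_k,n_k)+o(n_k)$ on this range.

In both cases, the minimum and maximum of $c_n(x)/n$ on $[n_k,n_{k+1}]$ tend to $a(\lambda)$ and $b(\lambda)$. Hence $x$ has slopes $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A recurrent non-periodic sequence cannot be eventually periodic in both directions. So sufficiency follows from Theorems~\ref{sharp} and \ref{ray}. For necessity, Theorem~\ref{OP} gives $\beta-\alpha\ge1/4$ when $\alpha\le5/4$. Theorem~\ref{gap} covers $\alpha\ge5/4$, since $\Gamma$ is bounded away from $0$ on $[5/4,3/2]$.
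\end{proof}

\end{document}
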